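\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newcommand{\opt}{\textsl{opt}}
\newcommand{\cost}{\textup{cost}}
\newcommand{\own}{\textup{own}}
\newcommand{\val}{\textup{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{defn}{Definition}

\begin{document}

\title{The Matching Augmentation Problem:\\
A $(\frac75+\eps)$-Approximation Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the matching augmentation problem (MAP), the edges of a multi-graph cost
zero or one, the edges of cost zero form a matching, and the goal is a cheapest
2-edge connected spanning subgraph (2-ECSS). For every fixed $\eps>0$ we give a
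deterministic polynomial-time $(\frac75+\eps)$-approximation algorithm.
Cheriyan, Dippel, Grandoni, Khan and Narayan obtained the ratio $\frac74$, and
the best ratio in the literature is $\frac32$, due to Alimi and M\"omke.

We reduce the problem to instances in which no small set of nodes separates two
large sets. On these instances we run a local search that enforces
connectivity only on small sets of nodes, and then we cover the remaining
bridges at negligible cost. The analysis moves a local optimum towards a
reference solution by exchanges of equal cost, and then counts along its
2-node cuts.

\medskip\noindent
{\bf Keywords}: 2-edge connected graph, approximation algorithms, bridges,
connectivity augmentation, local search, matching augmentation problem,
network design.
\end{abstract}

\section{Introduction}\label{s:intro}

A network survives the failure of any one edge exactly when it is 2-edge
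connected. Finding a cheapest 2-edge connected spanning subgraph (2-ECSS) is
NP-hard. The classical methods give an approximation guarantee of two for
arbitrary nonnegative costs \cite{KV,Jain}, and much better guarantees are known
when all edges cost one. Instances with costs zero and one lie in between: the
edges of cost zero describe an existing network that has to be augmented.

We study the \emph{matching augmentation problem} (MAP). The input is a
loop-free 2-edge connected multi-graph with edge costs in $\{0,1\}$ whose edges
of cost zero form a matching. We write $\opt$ for the minimum cost of a 2-ECSS.

\begin{theorem}\label{thm:main}
For every fixed $\eps>0$, there is a deterministic polynomial-time algorithm
that finds a 2-ECSS of cost at most $(\frac75+\eps)\,\opt$ in any instance of MAP.
\end{theorem}

The exponent of the running time grows very quickly as $\eps$ decreases. The
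natural target for our method is $\frac43$. We do not reach it, and
Section~\ref{s:example} explains where the loss occurs.

\subsection{Previous literature on MAP}

Cheriyan, Dippel, Grandoni, Khan and Narayan \cite{CDGKN} gave a
$\frac74$-approximation algorithm that starts from a minimum-cost 2-edge cover.
With stronger pre-processing, Cheriyan, Cummings, Dippel and Zhu \cite{CCDZ}
obtained $\frac53$, and Garg, Hommelsheim and Megow \cite{GHM} obtained
$\frac{13}8$. Bamas, Drygala and Svensson \cite{BDS} proved a guarantee below
two relative to the cut LP. Alimi and M\"omke improved this to $\frac{59}{33}$
\cite{AM1} and then, using alternating ears, to $\frac32$ \cite{AM2}.

Progress on unweighted 2-ECSS does not give Theorem~\ref{thm:main}. A guarantee
of $\alpha$ for that problem yields $3\alpha-2$ for MAP \cite{CDGKN}, so the
recent ratio $\frac{59}{48}+\eps$ \cite{JA,NT} yields only $\frac{27}{16}+\eps$.
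On the side of hardness, MAP contains unweighted 2-ECSS and is therefore
APX-hard, see \cite{CDGKN}.

\subsection{Our method for MAP}

After pre-processing, a subgraph with few pendant parts can be completed
cheaply. Our local search therefore penalizes only \emph{small} sets of nodes
with fewer than two neighbors. It minimizes a potential that is a sum of local
terms.

We compare a local optimum with a reference graph $B$ derived from an optimal
solution. In the analysis only, we repeatedly exchange edges for equally many
edges of $B$. As the potential is local, the graph remains a local optimum,
for a smaller neighborhood, after any constant number of parallel rounds. We
may thus assume that almost no exchange is available. This forces many edges of
$B$ to lie within the small pieces of the graph that hang on two nodes. Such
edges make it cheap to rebuild a piece from $B$, and local optimality then
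bounds the cost.

Several ingredients have earlier sources. Splitting at small separators with
large sides, at a loss of $\eps$, is used for unweighted 2-ECSS in
\cite{GGJ,HLL}. Reasoning about a local optimum through exchanges that preserve
its value goes back at least to Lee, Sviridenko and Vondr\'ak \cite{LSV}.
Tracing parallel rounds backwards is standard in local algorithms, see
\cite{NO}. Traub and Zenklusen \cite{TZ} apply local search with a modified
objective to tree augmentation. The disjoint cuts in our bridge covering step
resemble the tree carvings of \cite{KV}.

Section~\ref{s:prelims} has preliminaries, and Section~\ref{s:algo} outlines the
algorithm. Section~\ref{s:pre} presents the pre-processing.
Sections~\ref{s:ls} and~\ref{s:analysis} present and analyze the local search,
and Section~\ref{s:bridge} completes the solution.

\section{Preliminaries}\label{s:prelims}

Let $G=(V,E)$ be the input, let $n=|V|$, and let $M$ be the matching of
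\emph{zero-edges}. The other edges are \emph{unit-edges}. The cost of a subgraph
is its number of unit-edges, and we include $M$ in every solution. We abbreviate
``2-edge connected'' to 2EC and ``2-node connected'' to 2NC. For a set $W$ of
nodes, $N(W)$ is the set of nodes outside $W$ that are adjacent to $W$. The
function $|N(\cdot)|$ is submodular.

\subsection{The degree bound}

Let $\nu=n-|M|$. Summing degrees, and recalling that an edge-minimal 2EC graph
has fewer than $2n$ edges, we get the following.

\begin{fact}\label{f:degree}
Every spanning subgraph $H\supseteq M$ satisfies
$\sum_{v}(\deg_H(v)-2)=2(\cost(H)-\nu)$. Moreover, $n/2\le\nu\le\opt\le2n$.
\end{fact}

\begin{fact}\label{f:2nc}
If $G$ is 2NC, then it has a 2NC spanning subgraph that contains $M$, has no
parallel edges, and costs at most $2\,\opt-\nu$.
\end{fact}
\begin{proof}
The cycle space of an optimal solution has dimension $\opt-\nu+1$, so the
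solution has at most that many blocks. While there is a cut node $v$, add an
edge of $G$ that joins two components left by deleting $v$. Each addition
reduces the number of blocks. Finally, delete parallel unit-edges.
\end{proof}

\subsection{Strings of blocks}

A \emph{string} from $z$ to $z'\neq z$ is a connected graph whose blocks are
arranged in a path, where $z$ is a non-cut node of the first block and $z'$ is a
non-cut node of the last one. We use the following standard facts; (iii) is the
$st$-numbering theorem \cite{LEC}.

\begin{proposition}\label{p:standard}
Let $J$ be a 2NC graph.
\begin{enumerate}[(i)]\itemsep0pt
\item For each edge $f=zv$, the graph $J-f$ is a string from $z$ to $v$.
\item Adding a string that meets $J$ exactly in its two ends gives a 2NC graph.
\item For each edge $st$, the nodes can be ordered so that every node other
than $s$ and $t$ has both an earlier and a later neighbor.
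\end{enumerate}
\end{proposition}

\section{Outline of the algorithm}\label{s:algo}

We may assume that $k=1/\eps$ is an integer, $k\ge2$. Define the constants
\[
q=k^2,\quad \lambda=5k^3,\quad K_1=k^2\lambda,\quad
\gamma=(K_1+2)^{K_1+1},\quad S=k\lambda\gamma,\quad K_0=16k\lambda S .
\]
The word ``constant'' allows dependence on $\eps$, but \emph{the factors hidden
by $O(\cdot)$ are absolute}. It suffices to prove the guarantee $\frac75+O(\eps)$.

A \emph{separation} is a partition $V=V_0\cup V_1\cup V_2$ with $|V_0|\le k$,
$|V_1|,|V_2|\ge q$, and no edge between $V_1$ and $V_2$.

\begin{defn}
An instance is \emph{well-structured} if it is 2NC, has at least $K_0$ nodes,
and has no separation.
\end{defn}

\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Algorithm (outline)}:
\begin{itemize}\itemsep0pt
\item[(0)] decompose the input into well-structured instances and instances with
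fewer than $K_0$ nodes, and solve the latter exactly (Section~\ref{s:pre});
\item[(1)] on each well-structured instance, run the local search
(Section~\ref{s:ls});
\item[(2)] complete each local optimum to a 2-ECSS (Section~\ref{s:bridge});
\item[(3)] combine the solutions by reversing step (0).
\end{itemize}
\end{minipage}}

\medskip
Theorem~\ref{thm:main} follows from Proposition~\ref{p:pre} and the next result,
which is proved in Sections~\ref{s:ls}--\ref{s:bridge}.

\begin{theorem}\label{thm:key}
On a well-structured instance, steps (1) and (2) run in polynomial time and give
a 2-ECSS of cost at most
$\frac65\opt+\frac15\nu+O(\eps n)\le(\frac75+O(\eps))\,\opt$.
\end{theorem}

\section{Pre-processing}\label{s:pre}

\begin{proposition}\label{p:pre}
Let $1\le\alpha=O(1)$. A polynomial-time $\alpha$-approximation algorithm for
well-structured instances gives a polynomial-time
$(\alpha+O(\eps))$-approximation algorithm for MAP.
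\end{proposition}
\begin{proof}
Instances with fewer than $K_0$ nodes are solved by enumeration. If $G$ has a cut
node, we recurse on its blocks; this loses nothing. Otherwise we look for a
separation, by trying every $V_0$ and solving a subset-sum problem on the sizes
of the components of $G-V_0$. If there is none, then $G$ is well-structured.

Given a separation, let $E_1$ be the set of edges with an end in $V_1$, and let
$E_2=E-E_1$. Raise the cost of the at most $k$ zero-edges incident to $V_0$ to
one. Then $G_1=G/E_2$ and $G_2=G/E_1$, without loops, are instances of MAP, and
$\opt(G_1)+\opt(G_2)\le\opt+k$. Compute solutions $F_i\subseteq E_i$ recursively.

Every component of $(V_i\cup V_0,F_i)$ meets $V_0$. So, by adding at most $k$
edges of $E_i$ to $F_i$, we can give $(V,F_i)$ the same components as $(V,E_i)$.
Now $F_1\cup F_2$ is 2EC. Indeed, a cut of $G$ that avoids $E_2$ is a cut of
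$G_1$, a cut that avoids $E_1$ is a cut of $G_2$, and any other cut meets both
$F_1$ and $F_2$.

The orders $n_i$ of the graphs $G_i$ satisfy $n_i-1\ge q$ and, since $G$ is
connected, $(n_1-1)+(n_2-1)\le n-1$. The quantity $n-1$ is additive over blocks.
By induction, at most $\max\{0,(n-1)/q-1\}$ separations are used. The total cost
is therefore at most $\alpha(\opt+kn/q)+2kn/q=\alpha\,\opt+O(\eps n)$, and
$n\le2\,\opt$.
\end{proof}

From now on the instance is well-structured. We delete parallel unit-edges so
that $G$ is simple, while $\opt$ keeps its original value. The subgraph of
Fact~\ref{f:2nc} is still available.

\section{Local search}\label{s:ls}

\subsection{Anchors and the potential}

Some nodes will be designated as \emph{anchors}. Their connectivity is left to
Section~\ref{s:bridge}. We start with one arbitrary anchor. As long as some
non-anchor $h$ is joined by unit-edges to $\lambda$ unmarked non-anchors, we make
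$h$ an anchor and \emph{mark} these $\lambda$ nodes. This gives at most
$1+n/\lambda$ \emph{initial anchors}.

We allow extra copies, of cost one each, of the edge from a marked node to the
anchor that marked it. To \emph{redirect} a unit-edge $xh$, where $x$ is marked
and neither end is an anchor, means to replace it by a new such copy at $x$.

A \emph{state} is a spanning subgraph containing $M$, possibly with extra
copies, together with a set of anchors that includes the initial ones. We use
the following convention throughout.
\begin{quote}
\emph{When we count neighbors or speak of disjoint paths, each edge at an anchor
ends at its own private copy of that anchor.}
\end{quote}
Thus two edges to an anchor count as two neighbors. For $j\in\{0,1\}$, a nonempty
set $W$ of non-anchors is \emph{$j$-weak} if $|N(W)|\le j$. The minimal $0$-weak
sets are the components without anchors; we call them \emph{free components}.
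Adding edges or anchors creates no weak set. Redirecting $xh$ creates no weak
set that avoids $h$.

Let $w_j(t)=2\lambda\max\{0,1-t/K_j\}$. Let $p_j(H)$ be the maximum of
$\sum_W w_j(|W|)$ over all families of disjoint $j$-weak sets of a state $H$. The
\emph{potential} of $H$ is
\[
\Phi(H)=\cost(H)+\lambda\cdot(\text{number of anchors})+p_0(H)+p_1(H).
\]
A modification of a state \emph{touches} the nodes that it makes anchors and the
non-anchor ends of the edges that it adds or deletes. Put $D=4K_0$.

\begin{fact}\label{f:local}
If two distinct minimal $j$-weak sets intersect, then their union is a free
component. The potential can be computed in polynomial time. Its change under a
modification depends only on the edges at nodes within distance $D$ of the
touched nodes, where distance is measured along old and new edges, avoiding the
old anchors.
\end{fact}
\begin{proof}
Minimal weak sets are connected. The intersection of two distinct ones is not
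$j$-weak, so by submodularity their union has no neighbor. Hence $p_j$ is a sum
of independent terms: one for each free component with at most $2K_j$ nodes, and
one for each minimal $j$-weak set with at most $K_j$ nodes outside these
components.
\end{proof}

\subsection{The search}

Let $L$ be a sufficiently large constant, to be fixed in Lemma~\ref{l:stable}.

\medskip
\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textbf{Local search (outline)}:
\begin{itemize}\itemsep0pt
\item[(0)] start with the initial anchors, $M$, and an edge-minimal 2NC spanning
subgraph of $G$;
\item[(1)] look for a modification that adds or deletes at most $L$ unit-edges,
adds at most $L$ anchors, and lexicographically decreases the pair
($\Phi$, number of edges with no anchor end);
\item[(2)] if there is one, apply it and \textbf{go to} (1); otherwise output the
current state $A$.
\end{itemize}
\end{minipage}}

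\medskip
The first state has at most $2n$ unit-edges and no weak set. So $\Phi\le4n$
throughout. Since $K_0K_1\Phi$ is an integer, the search takes polynomial time.

\begin{lemma}\label{l:basic}
\begin{enumerate}[(i)]\itemsep0pt
\item In any state whose potential cannot be decreased by adding an anchor,
every $j$-weak set has at least $K_j/2$ nodes, for $j=0,1$.
\item Every non-anchor of $A$ has degree at most $K_0+\lambda+5$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Anchoring a node of a free component with fewer than $K_0/2$ nodes would
decrease $p_0$ by more than $\lambda$. So there is no such component, and by
Fact~\ref{f:local} the minimal $1$-weak sets with at most $K_1$ nodes are
disjoint. The same argument now applies to $p_1$.

(ii) A non-anchor $h$ has at most two edges to anchors, since otherwise we could
delete one. If its degree exceeds the bound, then it has a unit-edge to a marked
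non-anchor. Redirect this edge. No weak set with at most $K_0$ nodes contains
$h$ afterwards, so $\Phi$ does not increase. The search would have made this
change.
\end{proof}

\subsection{The reference graph and a stable state}

The rest of this section and all of Section~\ref{s:analysis} belong to the
analysis.

\begin{lemma}\label{l:B}
There is a state $B$ with the same anchors as $A$ and with
$\cost(B)\le2\,\opt-\nu$, such that $B$ has no $1$-weak set and every non-anchor
has degree at most $\lambda+2$ in $B$.
\end{lemma}
\begin{proof}
By Fact~\ref{f:2nc}, some state with these anchors meets the cost bound and has
no $1$-weak set. Choose one with the fewest edges, and then with the fewest
edges that have no anchor end. By Menger's theorem, a non-anchor $h$ has two
paths to anchor copies that are disjoint except at $h$. Let $xh$ be a unit-edge
on neither path. If $x$ were an anchor, we could delete $xh$, and if $x$ were a
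marked non-anchor, we could redirect it. So $x$ is an unmarked non-anchor, and
there are fewer than $\lambda$ such edges.
\end{proof}

Let $\Gamma$ be $A\cup B$ with the anchors removed; its maximum degree is bounded
by a constant. A \emph{move} in a state is one of the following modifications:
\begin{itemize}\itemsep0pt
\item[-] an \emph{exchange}: delete $t\le3$ unit-edges, not all in $B$, and add
$t$ new edges from $B$, where the touched nodes have pairwise distance at most
$D$ in $\Gamma$;
\item[-] the redirection of an edge that is not in $B$.
\end{itemize}
Moves preserve the cost. A move is \emph{harmless} if it does not increase
$\Phi$. No move increases the number of edges outside $B$ at a non-anchor. Hence,
in every state obtained from $A$ by moves, the non-anchors have degree at most
$K_0+2\lambda+7$.

\begin{lemma}\label{l:stable}
For every constant $L_0$ there is a constant $L$ such that some state $H$,
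obtained from $A$ by moves, has the following properties.
\begin{enumerate}[(i)]\itemsep0pt
\item At most $\eps n$ moves in $H$ are harmless.
\item The potential of $H$ cannot be decreased by deleting at most $L_0$
unit-edges, adding at most $L_0$ edges of $B$, and adding at most $L_0$ anchors.
\end{enumerate}
\end{lemma}
\begin{proof}
Starting from $A$, perform rounds. Each round applies a maximal family of
harmless moves at pairwise distance more than $D$ in $\Gamma$. By
Fact~\ref{f:local}, the moves of a round do not affect each other.

Give each edge outside $B$ weight one if it has an anchor end and weight two
otherwise. Each move lowers the total weight, so at most $8n$ moves are made.
Hence one of the first $T$ rounds has at most $8n/T$ moves. Let $H$ be the state
before that round. Each harmless move in $H$ is within distance $D$ of a move of
that round, and only constantly many moves lie that close to a given one. This
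gives (i) for a suitable constant $T$, independent of $L$.

Suppose that some modification violates (ii). Select it, and go backwards
through the rounds that produced $H$. In each round, select all moves within
distance $D$ of something already selected. The number of selected moves is
bounded by a constant independent of $L$. Apply only the selected moves to $A$,
in their original order, followed by the modification. Each of them finds the
same edges within distance $D$ as before, so it changes $\Phi$ by the same
amount. The total change is negative, which is impossible if $L$ is large enough.
\end{proof}

All modifications to which we apply (ii) have size bounded in terms of $\eps$
alone. We take $L_0$ to be such a bound.

\section{Analysis of the local search}\label{s:analysis}

Fix the state $H$ of Lemma~\ref{l:stable}. Note that $\cost(H)=\cost(A)$ and that
Lemma~\ref{l:basic}(i) applies to $H$. Unless stated otherwise, neighbors and
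components refer to $H$. We prove the following bound.

\begin{proposition}\label{p:analysis}
$5\,\cost(H)\le3\,\cost(B)+4\nu+O(\eps n)$.
\end{proposition}

\subsection{Roots}

We first choose roots relative to which $H$ behaves like a 2NC graph.

A \emph{leaf} is a minimal $1$-weak set with at most $S$ nodes. Free components
have at least $K_0/2>2S$ nodes, so the leaves are disjoint and pairwise
non-adjacent, and each leaf $Z$ has exactly one neighbor $c_Z$. There are at most
$2n/K_1$ leaves. Choose a node $r_Z\in Z$ adjacent to $c_Z$. The node $c_Z$ is
not an anchor copy, since otherwise $Z-r_Z$ would be $1$-weak.

The anchors (with their copies) and all nodes $c_Z,r_Z$ are \emph{roots}. While
there is a connected set $W$ of more than $S$ non-roots with $|N(W)|\le2$, take a
minimal one. Make one node of $W$ and the non-roots of $N(W)$ into roots, called
\emph{sentinels}. A set chosen later avoids $N(W)$ and, by minimality, is not
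contained in $W$. So the chosen sets are disjoint, and there are at most $3n/S$
sentinels. No sentinel lies in a leaf. Altogether, $O(n/K_1)$ roots are not
anchors.

Call a graph \emph{well-rooted} if each nonempty set of its non-roots has at
least two neighbors. Equivalently, each non-root has two paths to distinct roots
that are disjoint except at their start. The graph $H$ is well-rooted, because a
minimal $1$-weak set of non-roots would be a leaf $Z$, and $r_Z\in Z$. Let $H^+$
be obtained from $H$ by splitting the anchors into their copies, adding two dummy
roots, and joining all pairs of roots by new edges. Then $H^+$ is 2NC. In
general, this construction gives a 2NC graph exactly for well-rooted graphs.

For each sentinel $u$, explore $H$ from $u$ for $K_1$ levels, without continuing
from anchors. At each explored node follow all incident edges, or just $K_1+2$
of them if there are more. Let $F_u$ be the set of edges followed, so that
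$|F_u|\le\gamma$. The edges of the sets $F_u$ and the edges $c_Zr_Z$ are
\emph{guard edges}. Counted with multiplicity, there are $O(\eps n/\lambda)$ of
them.

The next lemma bounds the change of $p_0$ and $p_1$ under the modifications that
we need.

\begin{lemma}\label{l:price}
Let $H^-$ arise from $H$ by deleting a set $P$ of at most $K_0/4$ non-roots and
possibly some edges. Let $H^*\supseteq H^-$ be a state whose anchors are those of
$H$ and possibly some further nodes outside the leaves. Suppose that
\begin{enumerate}[(a)]\itemsep0pt
\item $H^*$ is well-rooted;
\item $H^*$ contains every edge $c_Zr_Z$, and it contains $F_u$ for every
sentinel $u$ that is not one of its anchors;
\item each component of $H^-$ contains an anchor of $H^*$, or has node set $C-P$
for a free component $C$ of $H$.
\end{enumerate}
For a leaf $Z$, let $Z^*$ be the component of $H^*[Z]$ containing $r_Z$. For each
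$C$ as in (c), let $C^*$ be the component of $H^*[C]$ containing $C-P$. Then
\[
p_1(H^*)\le p_1(H)+2\lambda\sum_Z\min\Big\{1,\frac{|Z-Z^*|}{K_1}\Big\},\qquad
p_0(H^*)\le p_0(H)+2\lambda\sum_C\frac{|C-C^*|}{K_0}.
\]
\end{lemma}
\begin{proof}
By (a), each weak set of $H^*$ contains a root. So by (c), each $0$-weak set
contains some $C^*$. We claim that each $1$-weak set $W$ of $H^*$ with
$|W|\le K_1$ contains some $Z^*$. Both bounds then follow, because disjoint weak
sets contain distinct sets $Z^*$ or $C^*$, and $w_j$ is non-increasing, is at
most $2\lambda$, and has slope at least $-2\lambda/K_j$.

Suppose that $W$ contains a sentinel $u$. Let $W'$ be the set of nodes reachable
from $u$ inside $W$ along $F_u$. No node of $W'$ has $K_1+2$ edges in $F_u$, as
$W$ is small and weak. So $F_u$ contains all edges of $H$ at $W'$. Thus $W'$ is
$1$-weak in $H$ and contains a whole leaf.

Suppose that $c_Z\in W$ but $Z^*\not\subseteq W$. Since $Z^*\cup\{c_Z\}$ is
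connected in $H^*$, the only neighbor of $W$ lies in $Z$. Then the component of
$c_Z$ in $H^-$ is contained in $W\cup Z$. It has no anchor and has at most
$K_1+S<K_0/4$ nodes, contradicting (c).

Finally, if $r_Z\in W$ and $c_Z\notin W$, then $c_Z$ is the only neighbor of
$W$, and so $Z^*\subseteq W$.
\end{proof}

We will use the following observation without further mention. If $H^-$ is
well-rooted, then $H^-[Z-P]$ is connected for each leaf $Z$, because each of its
non-roots has a path to $r_Z$ avoiding $c_Z$.

\subsection{Pockets and chains}

A \emph{pocket} is a connected set of non-roots with exactly two neighbors, its
\emph{poles}. Every pocket has at most $S$ nodes.

\begin{fact}\label{f:pocket}
Maximal pockets are disjoint and pairwise non-adjacent. If $X$ is a maximal
pocket, then $H-X$ is well-rooted.
\end{fact}
\begin{proof}
The union of two intersecting pockets is a pocket, by submodularity. So is the
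union of two disjoint adjacent pockets, since each contains a pole of the other.
If a connected set $W$ of non-roots had at most one neighbor in $H-X$, then it
would contain a pole of $X$, and $W\cup X$ would be a pocket.
\end{proof}

A unit-edge $f$ of $H$ is \emph{redundant} if $H^+-f$ is 2NC. Any other unit-edge
is incident to a pocket. The \emph{main block} of $H^+-f$ is the block containing
the roots. A unit-edge $f=zv$ is a \emph{tip at $z$} if $z$ lies in this block.

Let $f$ be a tip at $z$ that is not redundant. By
Proposition~\ref{p:standard}(i), the nodes outside the main block form a pocket
$Y$ with poles $z$ and $z'$, where $z'$ is the cut node of the main block. We
call $Y$ a \emph{chain}. The graph $H-Y$ is well-rooted, and the edges incident
to $Y$ form a string from $z$ to $z'$. The blocks $f,Q_1,\dots,Q_m$ of this
string are the \emph{segments} of $Y$, and its cut nodes are the \emph{joints}.
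A \emph{unit segment} is a segment consisting of one unit-edge. If $Q_m$ is a unit
segment, then it is a tip at $z'$ and defines the same chain. We write
$t(Y)\in\{1,2\}$ for the number of tips that define $Y$.

A chain $Y$ \emph{owns} a unit-edge $g$ of $B$ if $g$ has one end in $Y$ and the
other in $Y\cup N(Y)$, and either $g$ is a segment of $Y$ or no segment of $Y$
contains both ends of $g$. Let $\own(Y)$ be the number of edges that $Y$ owns.

\begin{fact}\label{f:laminar}
Two distinct chains are either disjoint and non-adjacent, or all edges incident
to one of them lie in a single 2NC segment of the other. In the second case the
inner chain is contained in the outer one and contains none of its joints.
Consequently, distinct chains have no common joint, unit segment or owned edge.
\end{fact}
\begin{proof}
Let the chains be $Y,Y'$, with tips $f,f'$. If $f'$ is incident to $Y$, then
$H^+-Y$ lies in the main block of $H^+-f'$, and so $Y'\subseteq Y$. As
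$Y\neq Y'$, we may assume by symmetry that $f'$ is not incident to $Y$. The poles
of $Y$ are then connected in $H^+-Y-f'$. Hence all edges incident to $Y$ lie in
one 2NC block of $H^+-f'$. This is either the main block or a segment of $Y'$.
\end{proof}

Let $\widehat H$ be $H$ with all anchors identified. A pocket or a redundant
edge is \emph{separating} if its removal disconnects its poles, or its ends, in
$\widehat H$. A chain $Y$ is \emph{regular} unless
\begin{itemize}\itemsep0pt
\item[-] it is separating, or
\item[-] it lies in a leaf $Z$ and has the pole $c_Z$, or
\item[-] one of its unit segments is a guard edge or is deleted by a harmless move.
\end{itemize}

\begin{lemma}\label{l:few}
There are $O(\eps n/\lambda)$ separating maximal pockets, $O(\eps n)$ redundant
edges, and $O(\eps n)$ irregular chains.
\end{lemma}
\begin{proof}
The two disjoint paths from a node of a pocket $X$ to the roots pass through
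both poles of $X$. Hence a redundant edge incident to $X$ is not separating, and
neither is a chain properly contained in $X$.

Remove all separating maximal pockets and separating redundant edges from
$\widehat H$. The remaining components, joined by the removed objects, form a
forest. Only $O(n/K_1)$ of the components contain roots. Any other component has
degree at least three in the forest, because its nodes keep two disjoint paths to
the roots when any one object is removed. So the forest has
$O(n/K_1)=O(\eps n/\lambda)$ edges.

Deleting a redundant edge that is neither separating nor a guard edge would
decrease $\Phi$, by Lemma~\ref{l:price} with $H^*=H^-$. So there is no such edge.

Next consider the edges between a leaf $Z$ and $c_Z$. At most $\lambda+2$ of them
are in $B$, and fewer than $\lambda$ of the others come from unmarked nodes. Each
remaining one is a guard edge or can be redirected harmlessly, by
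Lemma~\ref{l:price} with $P=\emptyset$. Over all leaves, there are thus
$O(\lambda n/K_1+\eps n)=O(\eps n)$ such edges. Assign to each chain in $Z$ with
pole $c_Z$ its set of edges to $c_Z$. These sets are nonempty and laminar. They
are distinct, because if $Y'\subsetneq Y$, then $Y-Y'$ has two neighbors in
$H-Y'$ and so is adjacent to $c_Z$. Hence there are $O(\eps n)$ such chains.

The last kind of irregular chain is counted by Fact~\ref{f:laminar} and
Lemma~\ref{l:stable}(i).
\end{proof}

\subsection{What a regular chain owns}

The \emph{zone} of a chain is the leaf that contains it, if there is one, and
otherwise its component of $\widehat H$. The poles of a regular chain lie in its
zone.

\begin{fact}\label{f:nomove}
Let $Y$ be a regular chain. There is no exchange that deletes only unit segments
of $Y$, adds only edges incident to $Y$, and turns the edges incident to $Y$ into
a string whose ends are two distinct nodes outside $Y$, at least one of them in
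the zone of $Y$, and whose other nodes form the connected set $Y$.
\end{fact}
\begin{proof}
The result would be well-rooted by Proposition~\ref{p:standard}(ii). Apply
Lemma~\ref{l:price} with $P=Y$. As $Y$ remains attached to its zone, we have
$Z^*=Z$ and $C^*=C$ throughout. The exchange would thus be harmless, contrary to
regularity.
\end{proof}

A joint is \emph{spare} if it lies on no unit segment of its chain. Let $s(Y)$ be
the number of spare joints of $Y$. Let $\val(Y)$ be the number of unit segments
of $Y$, reduced by one if at least one of them is not in $B$.

A \emph{ring} is a regular chain $Y$ with exactly five segments $f,Q,aa',Q',f'$,
where $a\in V(Q)$ and $a'\in V(Q')$, such that
\begin{itemize}\itemsep0pt
\item[-] $f$, $aa'$ and $f'$ are unit-edges that are not in $B$;
\item[-] $Y$ owns exactly one edge, and this edge joins $V(Q)-a$ to $V(Q')-a'$;
\item[-] every edge of $B$ that leaves $Y$ does so at $a$ or $a'$.
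\end{itemize}
The edges of $B$ leaving a ring are its \emph{exits}. In the simplest ring, $Q$
and $Q'$ are zero-edges, and the owned edge closes a 4-cycle.

\begin{lemma}\label{l:chain}
Every regular chain $Y$ that is not a ring satisfies
$2t(Y)\le\own(Y)+\val(Y)+s(Y)$. A ring satisfies this inequality with one added
to the right side.
\end{lemma}
\begin{proof}
If all tips of $Y$ are in $B$, then $\own(Y)$ and $\val(Y)$ are both at least
$t(Y)$. So let $f=zv\notin B$ be a tip, with further segments $Q_1,\dots,Q_m$
ending at $z'$. Let $a$ be the joint between $Q_1$ and $Q_2$, or $a=z'$ if $m=1$.
Call $U=V(Q_1)-a$ the \emph{head} of $f$.

Since $U$ is not $1$-weak in $B$, some edge $g\in B$ goes from $U$ to a node
outside $Q_1$. No such edge is in $H$. Every such edge ends in $Y\cup\{z'\}$, for
otherwise exchanging $f$ for it would contradict Fact~\ref{f:nomove}. Thus
$m\ge2$, and $Y$ owns every such edge.

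Suppose that $m=2$ and $Q_2$ is a unit segment. Then $Y=V(Q_1)$ and $g$ ends at
$z'$. Some edge $g'\in B$ goes from $Y$ to a node outside $Y\cup\{z'\}$, and by
the previous paragraph it starts at $a$. Exchanging $f,Q_2$ for $g,g'$
contradicts Fact~\ref{f:nomove}. So neither $Q_1$ nor $Q_2$ is a tip of $Y$.

Let $y$ be $s(Y)$ plus the number of unit segments that are not tips of $Y$. Then
$\val(Y)+s(Y)=t(Y)-1+y$. We have $y\ge1$, because either $a$ is spare or one of
$Q_1,Q_2$ is a unit segment. We are done if $\own(Y)\ge t(Y)$ or $y\ge2$.

In the remaining case $t(Y)=2$, $\own(Y)=1$ and $y=1$, so the inequality fails by
exactly one. We show that $Y$ is a ring. As $g$ is the only owned edge, no unit
segment is in $B$. The arguments above therefore apply also to the tip $f'=Q_m$,
with joint $a'$ and head $U'=V(Q_{m-1})-a'$. The heads are disjoint, so $g$ joins
$U$ to $U'$, and no other edge of $B$ goes from a head to a node outside its
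segment.

The segment $Q_1$ is not a unit segment, since otherwise $U=\{v\}$ would have
degree one in $B$. Likewise $Q_{m-1}$ is not a unit segment. Moreover $a\ne a'$,
since otherwise $a$ would be the only neighbor of $U\cup U'$ in $B$. Now either
$a$ is spare or $Q_2$ is a unit segment, and either $a'$ is spare or $Q_{m-2}$ is
a unit segment. As $y=1$, it follows that $Q_2=Q_{m-2}$ is the unit-edge $aa'$.
\end{proof}

\begin{lemma}\label{l:ring}
Let $Y$ be a ring. Then $B[Y]$ is connected, $Y$ has at least two exits, and
every exit ends outside the zone of $Y$. No regular chain owns an exit, and
distinct rings are disjoint and non-adjacent.
\end{lemma}
\begin{proof}
Recall that $B$ has no $1$-weak set. So each component of $B[Y]$ contains $a$ or
$a'$, and a component containing only one of them is a single node. As
$|Y|\ge4$, the graph $B[Y]$ is connected. By considering the sets $Y-a$, $Y-a'$
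and $Y$, we see that both $a$ and $a'$ have exits, and that the exits have at
least two distinct outer ends.

If some exit ended in the zone, then we could choose one exit at $a$ and one at
$a'$ with distinct outer ends, at least one in the zone. Exchanging $f,aa',f'$
for these exits and the owned edge would contradict Fact~\ref{f:nomove}.

A regular chain $Y'$ owning an exit of $Y$ would meet $Y$ or be adjacent to it.
Then $Y'\cup N(Y')$ lies in the zone of $Y$, which is impossible. Finally, a ring
properly contained in $Y$ avoids $a$ and $a'$. Its exits would end in $Y$, and
hence in its own zone. Now apply Fact~\ref{f:laminar}.
\end{proof}

\subsection{Counting the tips}

Order the nodes of $H^+$ as in Proposition~\ref{p:standard}(iii), with the dummy
roots as $s$ and $t$. Every non-root \emph{chooses} one edge to an earlier node
and one to a later node, including its zero-edge if it has one. Roots choose
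nothing. Following chosen edges downwards and upwards from a non-root gives two
disjoint paths to roots. Hence every unit-edge at a node $z$ that $z$ does not
choose is a tip at $z$.

Consider the rings whose two tips are not chosen by the respective poles. The
paths just described never enter such a ring from outside. So deleting any
number of these rings leaves a well-rooted graph. From this family we discard
\begin{itemize}\itemsep0pt
\item[-] the rings with more than $k$ nodes;
\item[-] the rings incident to a guard edge; and
\item[-] a minimal set of further rings such that deleting all the remaining
ones splits no component of $\widehat H$.
\end{itemize}
The rings are disjoint, and each component left by deleting all of them contains
a root. So we discard $O(\eps n)$ rings. Let $\cS$ be the remaining family.

For a node set $W$, let $h(W)$ and $b(W)$ be the numbers of unit-edges of $H$ and
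of $B$ with at least one end in $W$. A ring $Y\in\cS$ is \emph{cheap} if
$b(Y)\le h(Y)$, and \emph{dear} otherwise. Let $n_c$ and $n_d$ be the numbers of
cheap and dear rings. Let $\Omega$ be the total number of edges owned by regular
chains.

\begin{lemma}\label{l:val}
$\sum_Y\val(Y)+\frac12n_d\le\cost(B)$, where the sum is over the regular chains.
\end{lemma}
\begin{proof}
Let $J$ be the spanning graph of the edges common to $H$ and $B$. Let
$e_1,\dots,e_p$ be the unit segments of a chain that are not in $B$, in order.
For each $i<p$, select the component of $J$ that contains the joint following
$e_i$. It lies between $e_i$ and $e_{i+1}$. By Fact~\ref{f:laminar}, all selected
components, over all chains, are distinct. Thus $\sum_Y\val(Y)$ is at most
$\cost(J)$ plus the number of selected components.

Each selected component has two neighbors in $B$, so it contains at least two
ends of edges of $B-H$. It remains to find one additional end in each dear ring
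$Y$. The set $Y$ is a union of components of $J$, say $\kappa$ of them. Since
$H[Y]$ is connected and both tips are outside $B$, at least $\kappa+1$ edges of
$H-B$ are incident to $Y$. As $Y$ is dear, at least $\kappa+2$ edges of $B-H$ are
incident to $Y$. At least $\kappa-1$ of these have both ends in $Y$, because
$B[Y]$ is connected. This gives $2\kappa+1$ ends in $Y$.
\end{proof}

\begin{lemma}\label{l:count}
$4(\cost(H)-\nu)\le\Omega+\cost(B)+n_c+\frac12n_d+O(\eps n)$.
\end{lemma}
\begin{proof}
Let $\tau$ be the number of pairs $(f,z)$ such that $f$ is a tip at $z$, and let
$\sigma$ be the number of these pairs in which $z$ chooses $f$. Each node $z$ has
at least $\deg_H(z)-2$ unit-edges that it does not choose. So Fact~\ref{f:degree}
gives $2(\cost(H)-\nu)\le\tau-\sigma$. By Lemma~\ref{l:few}, we have
$\tau=\sum_Yt(Y)+O(\eps n)$, summing over the regular chains.

A spare joint $x$ of $Y$ chooses at least one unit-edge $e$, and $e$ lies in a
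2NC segment. So $x$ lies on a path through $Y$ between the poles that avoids $e$,
and $e$ is a tip at $x$. Hence $\sum_Ys(Y)\le\sigma$. Also, at most $\sigma$
rings have a tip chosen by its pole, so there are at most
$\sigma+n_c+n_d+O(\eps n)$ rings. Summing Lemma~\ref{l:chain} gives
\[
2\tau\le\Omega+\sum_Y\val(Y)+2\sigma+n_c+n_d+O(\eps n).
\]
Now apply Lemma~\ref{l:val}.
\end{proof}

\subsection{Rebuilding a piece}

The \emph{pieces} are the sets $Z-r_Z$ for the leaves $Z$, and the maximal
pockets outside the leaves. The pieces are disjoint and pairwise non-adjacent,
and every pocket lies in a piece. Each piece $X$ has at most $S$ nodes, and $H-X$
is well-rooted.

We compare the edges of $H$ at a piece with those of $B$. Summing over the
pieces counts an edge of $B$ at most twice, and an owned edge only once. We gain
more by rebuilding the neighboring cheap rings together with the piece.

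\begin{lemma}\label{l:rebuild}
$\cost(H)\le2\,\cost(B)-\Omega-n_c-\frac12n_d+O(\eps n)$.
\end{lemma}
\begin{proof}
Call a dear ring \emph{isolated} if no edge of $B$ joins it to a cheap ring. Fix
a piece $X$. Let $\cD$ be the family of isolated rings in $X$, and put
$d(X)=|\cD|$. Let $e(X)$ be the number of exits of cheap rings whose outer end is
in $X$, and let $\cT$ be the family of cheap rings with such an exit. By
Lemma~\ref{l:ring}, each ring of $\cT$ lies in a leaf disjoint from $X$, or in a
component of $\widehat H$ other than that of $X$. Put
\[
P=X\cup\bigcup\cT,\qquad P'=P-\bigcup\cD,\qquad H^-=H-P.
\]
Then $|P|\le S+(\lambda+2)Sk\le K_0/4$. Let $H^*$ consist of $H^-$, the edges of
$B$ incident to $P'$, and the edges of $H$ incident to the rings of $\cD$. Note
that $H^*\supseteq M$.

\smallskip\noindent\emph{The graph $H^*$ is well-rooted.}
Both $H-X$ and $H-\bigcup\cT$ are well-rooted, and no connected set of non-roots
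meets both $X$ and $\bigcup\cT$. Hence $H^-$ is well-rooted. No edge of $B$ joins
a ring of $\cD$ to the rest of $P$, by Lemma~\ref{l:ring} and isolation. Now let
$W$ be a nonempty set of non-roots. If $W\not\subseteq P$, then $W-P$ has two
neighbors in $H^-$. If $W\subseteq P$ meets $P'$, then $W\cap P'$ has two
neighbors in $B$, and these are outside $W$. Otherwise $W$ has the same
neighbors as in $H$.

\smallskip\noindent\emph{The change in cost.}
We have $b(P')\le b(X)-\sum_{Y\in\cD}b(Y)+\sum_{Y\in\cT}b(Y)-e(X)$. The rings of
$\cD$ are dear and those of $\cT$ are cheap, so
\[
\cost(H^*)-\cost(H)\le b(X)-h(X)-e(X)-d(X).
\]

\noindent\emph{The other terms of the potential.}
If $X$ is a separating pocket outside the leaves, make its poles anchors of
$H^*$. Also make each sentinel $u$ an anchor if $F_u$ has an edge incident to
$X$. Over all pieces, this uses $O(\eps n/\lambda)$ anchors. Condition (b) of
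Lemma~\ref{l:price} now holds. So does (c): in the component of $\widehat H$
containing $X$, we delete only $X$ and rings inside leaves, and the other
components stay connected by the choice of $\cS$.

Since $Z-Z^*$ and $C-C^*$ are contained in $P$, the sum $p_0+p_1$ increases by at
most
\[
\frac{2\lambda k\,e(X)}{K_1}+\frac{2\lambda(|X|+k\,e(X))}{K_0},
\]
plus $2\lambda$ if $X$ lies in a leaf. As $\sum_Xe(X)\le2\,\cost(B)=O(n)$, these
increases add up to $O(\eps n)$.

\smallskip\noindent\emph{Summing over the pieces.}
The modification has constant size, so $\Phi(H^*)\ge\Phi(H)$ by
Lemma~\ref{l:stable}(ii). Every unit-edge of $H$ is redundant or incident to a
piece. Therefore
\[
\cost(H)\le\sum_X\big(b(X)-e(X)-d(X)\big)+O(\eps n).
\]
Let $\eta$ be the number of pairs consisting of a cheap ring and one of its
exits. Of these, $\eta-\sum_Xe(X)$ have an exit whose outer end is in no piece.
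Such exits are incident to only one piece. So are the $\Omega$ owned edges, and
no exit is owned. Hence
$\sum_X(b(X)-e(X))\le2\,\cost(B)-\Omega-\eta$.

Finally, $\eta\ge2n_c$, and $\eta$ is at least the number $n_d-\sum_Xd(X)$ of dear
rings that are not isolated. So $\eta+\sum_Xd(X)\ge n_c+\frac12n_d$.
\end{proof}

Adding the inequalities of Lemmas~\ref{l:count} and~\ref{l:rebuild} proves
Proposition~\ref{p:analysis}.

\section{Bridge covering}\label{s:bridge}

We return to the output $A$ of the local search, and now treat anchors as
ordinary nodes. The \emph{classes} of a graph are the components left by
deleting its bridges. A class is \emph{pendant} if at most one edge leaves it.

\begin{lemma}\label{l:bridge}
If $A$ has $\ell$ pendant classes, then a 2-ECSS of $G$ of cost at most
$\cost(A)+5q\ell+n/k$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Add fewer than $\ell$ edges to make $A$ connected. The classes and bridges now
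form a tree with at most $\ell$ nodes of degree one. Split the tree into fewer
than $2\ell$ paths whose inner nodes have degree two.

The bridges of one path define nested node sets $U_1\subset\dots\subset U_m$.
Put $i_1=1$. Given $i_j\le m$, choose an edge of $G$ that crosses $U_{i_j}$ and is
not its bridge, so that the largest index $i$ for which it crosses $U_i$ is as
large as possible. Put $i_{j+1}=i+1$. Suppose that $r$ edges are chosen. Together
they cover all bridges of the path.

For $j<r$, no edge of $G$ crosses both $U_{i_j}$ and $U_{i_{j+1}}$. So
$U_{i_{j+1}}-U_{i_j}$ separates a set of at least $j$ nodes from a set of at least
$r-j$ nodes. As $G$ has no separation, it has more than $k$ nodes whenever
$q\le j\le r-q$. These difference sets are disjoint, also for different paths.
Hence at most $4q\ell+n/k$ edges are chosen in total.

It remains to remove the extra copies. Replace an extra copy of $e$ by $e$ itself
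if $e$ is absent. Otherwise delete it. Then only $e$ can become a bridge, and in
that case we add another edge of $G$ across its cut. The cost does not increase.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Each pendant class of $A$ contains an anchor or is $1$-weak. There are at most
$4n/\lambda$ anchors, because $\Phi(A)\le4n$. By Lemma~\ref{l:basic}(i), we get
$\ell\le4n/\lambda+2n/K_1$. So Lemma~\ref{l:bridge} increases the cost by
$O(\eps n)$. Proposition~\ref{p:analysis} and Lemma~\ref{l:B} give
\[
5\,\cost(A)\le3(2\,\opt-\nu)+4\nu+O(\eps n)=6\,\opt+\nu+O(\eps n).
\]
The last inequality of the theorem follows from Fact~\ref{f:degree}.
\end{proof}

\section{Examples showing the limits of the analysis}\label{s:example}

\subsection{Optimal solution versus 2NC subgraphs}

Fact~\ref{f:2nc} is tight up to an additive constant, on instances where
node connectivity costs a factor of $\frac43$.

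\begin{proposition}
For every $t\ge1$, there is a 2NC instance with $\nu=2t+2$ and $\opt\le3t+2$ in
which every 2NC spanning subgraph costs at least $4t$.
\end{proposition}
\begin{proof}
Take a unit-edge $xz$ and $t$ gadgets. Each gadget has four new nodes
$v_1,\dots,v_4$, zero-edges $v_1v_2,v_3v_4$, and unit-edges
$xv_1,v_2v_3,v_4x,v_2z$. The $t$ cycles through $x$, together with $xz$ and one
edge $v_2z$, form a 2-ECSS of cost $3t+2$. A 2NC spanning subgraph needs the first
three unit-edges of each gadget, because $v_1,v_3,v_4$ have degree two. It needs
the fourth because otherwise $x$ is a cut node.
\end{proof}

\subsection{Chains that own too few edges}

If every regular chain satisfied $\own(Y)\ge t(Y)$, then counting tips would give
$2(\cost(H)-\nu)\le\Omega+O(\eps n)$. With Lemma~\ref{l:rebuild}, this would
yield the ratio $\frac43+O(\eps)$.

Our arguments do not give this inequality. For example, a chain may be a path on
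six nodes with three zero-edges and two tips, whose only owned edge joins its
first and last nodes. Re-attaching such a chain along $B$ replaces both tips.
This can shrink a leaf and increase the potential. We pay for these chains
through Lemma~\ref{l:val} instead, which leads to $\frac75$. We leave open whether
MAP has a $\frac43$-approximation algorithm, and whether $\frac75$ is tight for
our algorithm.

\end{document}
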